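# A Short Correctness Proof for Reactive Synthesis with Maximum Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the requirements on a reactive controller conflict, one may ask for a controller that meets the essential ones and comes as close as possible to the rest. Dimitrova, Ghasemi and Topcu solve this problem for linear temporal logic (LTL) by a sequence of MaxSAT instances, one for each bound on the controller size. They show that each instance yields a controller that is optimal for its bound, and that a doubly exponential bound suffices for global optimality. We derive both results from one rank function. Subtracting ranks from a constant gives all the annotations that the encoding needs. Keeping one least representative for each ordering pattern of ranks gives the size bound, without determinization or a determinacy theorem.

**Keywords:** Maximum realizability · Linear temporal logic · Bounded synthesis · Maximum satisfiability

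## 1 Introduction

A specification assembled from many requirements is often unrealizable. In *maximum realizability*, introduced by Dimitrova, Ghasemi and Topcu [1, 2], a hard requirement must hold, while each soft requirement $\Box\psi$ may be weakened to $\Diamond\Box\psi$ or to $\Box\Diamond\psi$. Their main theorem says that a certain MaxSAT instance computes the best implementation of a given size [2, Theorem 2]. A companion theorem bounds the size that has to be considered [2, Theorem 1]. We reprove both, with the same numbering.

Our approach is to rank each node of a run graph by the rejections that can still *follow* it. The original proof of the encoding theorem counts past rejections. It uses three propositions about two auxiliary automata, a lemma on weights, and the annotation theorem of bounded synthesis. Counting future rejections gives one formula for all the annotations, and the same annotation certifies $\Box\psi$ and $\Diamond\Box\psi$. What remains is an observation about a single automaton and a comparison of base-$n$ digits. The whole proof consists of Lemma 1, Lemma 4 and the argument under Theorem 2.

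The original proof of the size bound cites the small-model theorem for LTL synthesis, which rests on Büchi determinization and on memoryless strategies in parity games. We replace both by a direct argument about lists of ranks (Lemma 2). This is the main new step of the paper.

Apart from the existence of the automata that the encoding takes as input, we use no outside results.

Section 2 discusses related work, Section 3 gives the background, and Section 4 states the problem. Section 5 proves the two theorems, and Section 6 concludes.

## 2 Related Work

The problem, the automata for soft specifications and the encoding are all due to Dimitrova et al. [1, 2]; their method is also presented in the monograph [3]. Its levels of satisfaction resemble those of robust LTL [4]. Cao et al. [5] study a related optimization problem over finite traces.

Annotations of run graphs come from the bounded synthesis of Schewe and Finkbeiner [6]. The ranks of Lemma 1 are a standard progress measure in the style of Klarlund [7]. Lemma 3 is the usual tableau [8, 9], included to make the state count explicit.

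Kupferman and Vardi [10] removed determinization from the synthesis *algorithm*. The bound on implementation size, there and in [6], is still proved by determinization [11, 12]. Kupferman and Piterman [13] showed that super-exponential size is unavoidable for universal co-Büchi automata, so remembering the set of active automaton states cannot suffice.

Lemma 2 draws on two older ideas. The first is to list objects by age, as in appearance records [14] and in the determinization constructions of Piterman [12] and Schewe [15]. The closest work is that of Löding and Pirogov [16]. Their ranked slices are ordered partitions with an additional age order, like the types below, and their pruning step resembles our rounding. They compute the partition from the input word to obtain a deterministic automaton, whereas we read it off an existing implementation. The second idea is to follow a least representative, as in proofs of memoryless determinacy [17] and in the memory bounds of Casares and Ohlmann [18]. We are not aware of an earlier proof that combines the two in this way.

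## 3 Background

### 3.1 Synthesis from LTL Specifications

LTL formulas are built from propositions, constants, Boolean connectives and the operators $\bigcirc$, $\mathsf U$ and $\mathsf R$, with $\Diamond\alpha=\mathit{true}\,\mathsf U\,\alpha$ and $\Box\alpha=\mathit{false}\,\mathsf R\,\alpha$ [9]. We write $\mathsf{subf}(\alpha)$ for the set of subformulas of $\alpha$. A formula is a *safety* formula if each word violating it has a prefix all of whose extensions violate it. It is *syntactically safe* if its negation normal form contains no $\mathsf U$.

The propositions are split into inputs $\mathcal I$ and outputs $\mathcal O$. A *transition system* $\mathcal T=(S,s_0,\tau)$ has a possibly infinite state set $S$ and a transition function $\tau:S\times2^{\mathcal I}\to S\times2^{\mathcal O}$. Its size is $|S|$. Each input sequence, together with the outputs it produces, forms a *trace*. We write $\mathcal T\models\alpha$ if all traces satisfy $\alpha$.

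### 3.2 Bounded Synthesis Approach

An *automaton* $\mathcal A=(Q,Q_0,\delta,\mathit{Rej})$ has a finite state set $Q$, initial states $Q_0$, a transition relation $\delta$, and a set $\mathit{Rej}\subseteq\delta$ of *rejecting* transitions. It accepts a word if no run on that word takes infinitely many rejecting transitions. It accepts $\mathcal T$ if it accepts every trace. A universal co-Büchi automaton with rejecting states $F$ is the case where $\mathit{Rej}$ consists of the transitions entering $F$.

The *run graph* of $\mathcal A$ on $\mathcal T$ has nodes $S\times Q$. It has an edge $(s,q)\to(s',q')$ for each $(q,\sigma,q')\in\delta$ with $\tau(s,\sigma\cap\mathcal I)=(s',\sigma\cap\mathcal O)$. The edge is rejecting if the transition is. Reachability is from the initial nodes $\{s_0\}\times Q_0$, and paths from these nodes are exactly the runs on traces.

**Lemma 1.** *If $\mathcal A$ accepts $\mathcal T$, then the reachable nodes can be given ordinal ranks $h$ such that:*

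1. *$h(u)\ge h(v)$ for every edge $u\to v$, strictly if the edge is rejecting;*
2. *$h(u)=0$ if no rejecting edge can be reached from $u$;*
3. *$h\le c$ if the rejecting edges have at most $c\in\mathbb N$ distinct targets.*

*Proof.* Write $u\succ v$ if some path from $u$ to $v$ ends with a rejecting edge. By acceptance, the reachable nodes contain no infinite descending $\succ$-chain. We can therefore define
$$h(u)=\sup\{h(v)+1 : u\succ v\},\qquad\text{with }\sup\emptyset=0 .$$
This gives (2). For an edge $u\to v$, every node $\succ$-below $v$ is $\succ$-below $u$, and $u\succ v$ if the edge is rejecting. This gives (1). In a chain $u\succ v_1\succ\dots\succ v_k$, the $v_i$ are distinct targets of rejecting edges. So $k\le c$, which gives (3). ∎

### 3.3 Maximum Satisfiability

A partial weighted MaxSAT instance consists of hard constraints and weighted soft constraints. A *solution* is an assignment satisfying the hard constraints. Its *weight* is the total weight of the soft constraints it satisfies, and it is *optimal* if this weight is maximal. We state constraints as propositional formulas, since conversion to clauses by auxiliary variables preserves solutions and weights.

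## 4 Maximum Realizability

### 4.1 Quantitative Semantics of Soft Safety Specifications

Fix a hard LTL specification $\varphi$ and soft specifications $\Box\varphi_1,\dots,\Box\varphi_n$, where $n\ge1$ and each $\varphi_j$ is a safety formula. The *relaxations* of the $j$-th soft specification are $\Box\varphi_j$, $\Diamond\Box\varphi_j$ and $\Box\Diamond\varphi_j$. Each implies the next.

The *value* of $\mathcal T$ is $\mathit{val}(\mathcal T)=(v_1,v_2,v_3)$, where $v_1$, $v_2$ and $v_3$ count the indices $j$ for which $\mathcal T$ satisfies $\Box\Diamond\varphi_j$, $\Diamond\Box\varphi_j$ and $\Box\varphi_j$, respectively. Values are compared lexicographically. Note that $n\ge v_1\ge v_2\ge v_3\ge0$.

### 4.2 Problem Formulation

**Maximum realizability problem:** Decide whether some transition system satisfies $\varphi$, and if so, find one of greatest value.

**Bounded maximum realizability problem:** Do the same among the systems with at most $b$ states, for a given $b\ge1$.

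## 5 Maximum Realizability as Iterative MaxSAT Solving

We first reduce the problem to its bounded version and then prove the encoding of the bounded version correct. Sections 5.2 and 5.3 do not depend on Section 5.1.

### 5.1 Bounded Maximum Realizability

**Lemma 2.** *If an automaton with $N$ states accepts some transition system, then it accepts one with at most $(2N)!$ states.*

*Proof.* Let $\mathcal T=(S,s_0,\tau)$ be accepted, with ranks $h$ from Lemma 1. For $s\in S$, put $V(s)=\{h(s,q):(s,q)\text{ reachable}\}$.

**Construction.** A *record* is a pair $(s,x)$, where $x$ lists the elements of $V(s)$ in some order, without repetition. Its *type* consists of

- the relative order of the entries of $x$, and
- the partial map sending $q$ to the position of $h(s,q)$ in $x$, defined when $(s,q)$ is reachable.

The map determines the length of $x$, so there are at most $(N+1)^N N!\le(2N)!$ types. Lists of a fixed length are well-ordered lexicographically. For each type that occurs, choose a *representative* record whose list is least.

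To *update* a record $(s,x)$ to a state $s'$, proceed as follows.

1. Round each entry down to the largest element of $V(s')$ not exceeding it.
2. Delete the entries that cannot be rounded and those that now repeat an earlier entry.
3. Append the missing elements of $V(s')$ in increasing order.

For example, if $V(s')=\{1,2,6\}$, then $(7,3,5)$ is rounded to $(6,2,2)$ and becomes $(6,2,1)$.

The states of the new system $\mathcal T^*$ are the types, and its initial state is the type of some record of $s_0$. Suppose that a type has representative $(s,x)$ and that $\tau(s,\sigma_I)=(s',\sigma_O)$. On input $\sigma_I$, the system $\mathcal T^*$ outputs $\sigma_O$ and moves to the type of the update of $(s,x)$ to $s'$.

**Correctness.** Suppose that a run $q_0q_1\dots$ on a trace of $\mathcal T^*$ has infinitely many rejecting steps. Let $(u_t,x^t)$ be the representative at time $t$, and let $(u'_t,z^t)$ be its update. Then $(u'_t,z^t)$ and $(u_{t+1},x^{t+1})$ have the same type, and $x^{t+1}\le_{\rm lex}z^t$.

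Types record which nodes are reachable. By induction, $(u_t,q_t)\to(u'_t,q_{t+1})$ is therefore a reachable edge of the run graph on $\mathcal T$. Put $y_t=h(u_t,q_t)$ and $y'_t=h(u'_t,q_{t+1})$. Then $y'_t\le y_t$, strictly at rejecting steps. Equality of types gives:

> (∗) The lists $z^t$ and $x^{t+1}$ have the same relative order, and $y'_t$ has the same position in $z^t$ as $y_{t+1}$ has in $x^{t+1}$.

Call $k\ge0$ *stable* if there are ordinals $d_1,\dots,d_k$ such that, for all large $t$, both $x^t$ and $z^t$ begin with $d_1,\dots,d_k$. Take the largest stable $k$ and consider only those large $t$. Put $d_0=\infty$. By (∗), $y_{t+1}$ compares with each $d_i$ exactly as $y'_t$ does.

Let $d$ be the least of $d_0,\dots,d_k$ such that $y_t<d$ at some time under consideration. From that time on, $y_t<d$ always holds. Let $p_t$ be the first position of $x^t$ whose entry lies in $[y_t,d)$. It exists because $y_t$ is itself an entry.

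Since $y'_t\in V(u'_t)$ and $y'_t\le y_t$, rounding takes this entry into $[y'_t,d)$. The rounded value occurs in $z^t$ at a position at most $p_t$. It occurs strictly before $p_t$ if any of the first $p_t$ entries is deleted. By (∗), $p_{t+1}$ is the first position of $z^t$ with an entry in $[y'_t,d)$. Hence $p_{t+1}\le p_t$, strictly after such a deletion.

Eventually, then, $p_t$ is a constant $p$ and none of the first $p$ entries is deleted. From then on, the prefixes of length $p$ satisfy
$$x^{t+1}|_p\;\le_{\rm lex}\;z^t|_p\;\le_{\rm lex}\;x^t|_p .$$
By well-ordering, these prefixes become constant. So $p$ is stable, whence $p\le k$ and $y_t\le d_p<d$ for all large $t$. The next rejecting step gives $y_{t+1}<d_p<d$, contrary to the choice of $d$. ∎

To apply the lemma to LTL, we count the states of the tableau.

**Lemma 3.** *Let $\Theta$ be a conjunction with $m$ subformulas, and let $\Phi\subseteq\mathsf{subf}(\Theta)$. Some automaton with at most $m2^{m-1}$ states accepts exactly the words that satisfy all formulas in $\Phi$.*

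*Proof.* Consider the sets $H\subseteq\mathsf{subf}(\Theta)$ that respect the truth tables of the constants and Boolean connectives. There are at most $2^{m-1}$ of them, because the conjuncts of $\Theta$ determine whether $\Theta\in H$. Allow a step from $H$ to $H'$ on $\sigma$ if $H$ agrees with $\sigma$ on the propositions of $\Theta$ and the temporal subformulas satisfy
$$
\begin{aligned}
\bigcirc\alpha\in H&\iff\alpha\in H',\\
\alpha\,\mathsf U\,\beta\in H&\iff\beta\in H\ \text{ or }\ (\alpha\in H\text{ and }\alpha\,\mathsf U\,\beta\in H'),\\
\alpha\,\mathsf R\,\beta\in H&\iff\beta\in H\ \text{ and }\ (\alpha\in H\text{ or }\alpha\,\mathsf R\,\beta\in H').
\end{aligned}
$$
Call $\alpha\,\mathsf U\,\beta$ *pending* in $H$ if it belongs to $H$ and $\beta$ does not. Call $\alpha\,\mathsf R\,\beta$ pending if $\beta$ belongs to $H$ and it does not.

On any word, the sets of true subformulas form a sequence of steps in which nothing stays pending forever. By induction on subformulas, this is the only such sequence. Indeed, a true $\alpha\,\mathsf U\,\beta$ is forced into $H$ backwards from its witness, and a false one in $H$ would stay pending forever. The case of $\mathsf R$ is dual.

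The automaton stores $H$ and a pointer that cycles through the $m$ subformulas. The pointer waits while its subformula is pending. Otherwise it advances, and the transition is rejecting. The initial states are those with $\Phi\not\subseteq H$. A run rejects infinitely often exactly when nothing stays pending forever. Such a run exists exactly when the word violates a member of $\Phi$. ∎

**Theorem 1.** *If $\varphi$ is realizable, then some $\mathcal T^*\models\varphi$ with at most $(m2^m)!$ states has the greatest value among all systems satisfying $\varphi$. Here $m$ is the maximum of $|\mathsf{subf}(\varphi\wedge\varphi_1'\wedge\dots\wedge\varphi_n')|$ over all choices of $\varphi_j'\in\{\Box\varphi_j,\Diamond\Box\varphi_j,\Box\Diamond\varphi_j\}$.*

*Proof.* There are finitely many values, so some $\mathcal T\models\varphi$ has the greatest one. Let $\varphi_j'$ be the strongest relaxation of $\Box\varphi_j$ that $\mathcal T$ satisfies, or any relaxation if there is none. Put $\Theta=\varphi\wedge\varphi_1'\wedge\dots\wedge\varphi_n'$, and let $\Phi$ consist of the subformulas of $\Theta$ that $\mathcal T$ satisfies.

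Lemmas 3 and 2 give a system $\mathcal T^*$ with at most $(m2^m)!$ states that satisfies $\Phi$. It satisfies $\varphi$ and every relaxation that $\mathcal T$ satisfies. Thus $\mathit{val}(\mathcal T^*)\ge\mathit{val}(\mathcal T)$. ∎

The bound in [2] is $((2^{m+\log m})!)^2=((m2^m)!)^2$, so Theorem 1 implies it. The numerical gain comes only from the count in Lemma 3. For automata, $(2N)!$ is somewhat weaker than the bound $O(N!^2)$ that determinization gives [15].

### 5.2 Automata and Annotations for Soft Safety Specifications

As in [2], the encoding is defined for syntactically safe formulas. For such a formula $\psi$, Kupferman and Vardi [19] construct a nondeterministic finite automaton $\mathcal N$ with $2^{O(|\psi|)}$ states such that
$$w\not\models\psi\iff\mathcal N\text{ accepts a prefix of }w .$$
We use only this equivalence. We assume that the initial state $q_0$ is not final and has a transition on every letter, which costs at most two extra states.

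Let $\mathcal B_\psi$ be the automaton on the non-final states of $\mathcal N$, with initial state $q_0$ and the following transitions:

- the transitions of $\mathcal N$ between non-final states;
- a loop at $q_0$ on every letter;
- $(q,\sigma,q_0)$ whenever $\mathcal N$ can move from $q$ to a final state on $\sigma$.

A transition is rejecting if it arises from the third item. This is the automaton $\mathit{Relax}_{\Diamond\Box}(\Box\psi)$ of [2], with the same set $\mathit{Rej}$.

*Remark.* The assumptions on $q_0$ are tacit in [2], where the loop on a letter is present only if $q_0$ has a transition on that letter. If such a transition were missing, the automaton could stop and overlook later violations.

**Lemma 4.** *A system $\mathcal T$ satisfies $\Diamond\Box\psi$ iff $\mathcal B_\psi$ accepts it. It satisfies $\Box\psi$ iff the run graph has no reachable rejecting edge.*

*Proof.* Fix a trace, and call a position *bad* if $\psi$ fails there. From $q_0$, the automaton can loop until any chosen bad position that it has not yet passed. It can then follow an accepting run of $\mathcal N$, and return to $q_0$ by a rejecting transition when that run first enters a final state. So one bad position yields a rejecting transition, and infinitely many yield a run with infinitely many.

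Conversely, suppose that a run takes a rejecting transition at position $l$. Let $i\le l$ be the last position at which it is in $q_0$. The transitions at positions $i,\dots,l-1$ do not enter $q_0$, so they belong to $\mathcal N$. Hence $\mathcal N$ accepts the factor from $i$ to $l$, and $i$ is bad. The run is back in $q_0$ at position $l+1$, so different rejecting steps yield different bad positions. ∎

### 5.3 MaxSAT Encoding of Bounded Maximum Realizability

We recall the constraint system of [2]. Let $\mathcal A$ and $\mathcal A_j$ be any universal co-Büchi automata, each with one initial state, that accept exactly the systems satisfying $\varphi$ and $\Box\Diamond\varphi_j$, respectively. Let $\mathcal B_j=\mathcal B_{\varphi_j}$, and let $S$ be a set of $b$ states containing $s_0$.

Each of these automata $\mathcal C$ has an annotation bound $c_{\mathcal C}$. It is $b|F|$ for a co-Büchi automaton with rejecting states $F$, and it is $b$ for $\mathcal B_j$. In both cases the rejecting edges of a run graph over $S$ have at most $c_{\mathcal C}$ targets, since these lie in $S\times F$ or in $S\times\{q_0\}$.

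**Variables:** Boolean variables $\tau_{s,\sigma_I,s'}$ and $o_{s,\sigma_I}$, for $o\in\mathcal O$, describe successors and outputs. For each $\mathcal C$ and each node $(s,q)$, there is a Boolean *flag* $r^{\mathcal C}_{s,q}$ and a binary-coded *counter* $a^{\mathcal C}_{s,q}\in\{0,\dots,c_{\mathcal C}\}$. The subscript $\mathit{in}$ denotes the initial node.

**Hard constraints:**

- (H1) $\bigvee_{s'}\tau_{s,\sigma_I,s'}$ holds for all $s$ and $\sigma_I$.
- (H2) $r^{\mathcal A}_{\mathit{in}}$ holds.
- (H3) Suppose that $r^{\mathcal C}_{s,q}$ and $\tau_{s,\sigma_I,s'}$ hold, and that $\mathcal C$ has a transition from $q$ to $q'$ on the letter $\sigma_I\cup\{o:o_{s,\sigma_I}\}$. Then $r^{\mathcal C}_{s',q'}$ holds and $a^{\mathcal C}_{s',q'}\ge a^{\mathcal C}_{s,q}$, strictly if the transition is rejecting.

**Soft constraints:** For each $j$ there is one constraint per relaxation.

| Relaxation | Constraint | Weight |
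|---|---|---|
| $\Box\varphi_j$ | $r^{\mathcal B_j}_{\mathit{in}}\wedge(a^{\mathcal B_j}_{\mathit{in}}=b)$ | $1$ |
| $\Diamond\Box\varphi_j$ | $r^{\mathcal B_j}_{\mathit{in}}$ | $n$ |
| $\Box\Diamond\varphi_j$ | $r^{\mathcal B_j}_{\mathit{in}}\vee r^{\mathcal A_j}_{\mathit{in}}$ | $n^2$ |

To *extract* a system from a solution, choose for each $s$ and $\sigma_I$ any $s'$ for which $\tau_{s,\sigma_I,s'}$ holds, and read the outputs from the variables $o_{s,\sigma_I}$.

**Theorem 2.** *The constraint system for bound $b$ has a solution iff some system with at most $b$ states satisfies $\varphi$. Every system $\mathcal T^*$ extracted from an optimal solution satisfies $\varphi$, and $\mathit{val}(\mathcal T^*)\ge\mathit{val}(\mathcal T)$ for all $\mathcal T\models\varphi$ with at most $b$ states.*

*Proof.* For a system of value $(v_1,v_2,v_3)$, put $W(\mathcal T)=n^2v_1+nv_2+v_3$. This is the total weight of the relaxations that $\mathcal T$ satisfies.

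**From solutions to systems.** Let $\mathcal T$ be extracted from a solution. If $r^{\mathcal C}_{\mathit{in}}$ holds, then by (H3) every path from the initial node has at most $c_{\mathcal C}-a^{\mathcal C}_{\mathit{in}}$ rejecting edges. So $\mathcal C$ accepts $\mathcal T$, and no rejecting edge is reachable if $a^{\mathcal C}_{\mathit{in}}=c_{\mathcal C}$. By (H2), $\mathcal T\models\varphi$. By Lemma 4, and since $\Diamond\Box\varphi_j$ implies $\Box\Diamond\varphi_j$, each satisfied soft constraint belongs to a relaxation that $\mathcal T$ satisfies. The solution therefore has weight at most $W(\mathcal T)$.

**From systems to solutions.** Let $\mathcal T\models\varphi$ have at most $b$ states. Pad it to $b$ states with unreachable ones, and let the variables $\tau$ and $o$ describe it exactly. For each $\mathcal C$ that accepts $\mathcal T$, flag the reachable nodes and give them the counters
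$$a^{\mathcal C}=c_{\mathcal C}-h,$$
with $h$ from Lemma 1. Set all remaining flags to false and all remaining counters to $0$. By Lemma 1, the counters are in range and the hard constraints hold. By Lemma 4, the soft constraint of each relaxation satisfied by $\mathcal T$ holds as well. In particular, $\mathcal T\models\Box\varphi_j$ gives $h(\mathit{in})=0$ for $\mathcal B_j$, and so $a^{\mathcal B_j}_{\mathit{in}}=b$. This solution has weight at least $W(\mathcal T)$.

**Comparing values.** The two steps prove the first claim. They also show that $\mathcal T^*\models\varphi$, and that $W(\mathcal T^*)\ge W(\mathcal T)$ for every competitor $\mathcal T$. Suppose that $v=\mathit{val}(\mathcal T^*)$ is smaller than $\mathit{val}(\mathcal T)$, with the first difference at coordinate $i$. Then $v_i<n$. Since the coordinates of $v$ are nonincreasing, the later ones are base-$n$ digits and contribute less than $n^{3-i}$ to $W(\mathcal T^*)$. Coordinate $i$ gives $\mathcal T$ a lead of at least $n^{3-i}$. Hence $W(\mathcal T^*)<W(\mathcal T)$, a contradiction. ∎

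By Theorems 1 and 2, increasing $b$ up to $(m2^m)!$ solves the maximum realizability problem.

### 5.4 Generalizations of the Maximum Realizability Problem

Dimitrova et al. also allow arbitrary soft LTL specifications, each with a finite chain of successively weaker relaxations, as well as priorities and weights. The proof of Theorem 1 uses neither safety nor the form of the relaxations. It needs only that the value depends on the set of satisfied relaxations and does not decrease when this set grows. It therefore also proves their size bound for these variants [2, Theorem 3], with $m$ maximized over the given chains.

## 6 Conclusion

Both guarantees of the MaxSAT approach to maximum realizability follow from the ranks of Lemma 1. Their numerical values supply the annotations of the encoding. Their relative order, together with an order by age, supplies the states of a small optimal implementation. Lemma 2 does not refer to soft specifications, so it can also replace determinization in the completeness proof of ordinary bounded synthesis.
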